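\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\W}{\mathsf{W}}
\newcommand{\nat}{\mathsf{Nat}}
\newcommand{\Stack}{\mathsf{Stack}}
\newcommand{\Stk}{\mathsf{Stk}}
\newcommand{\Cnt}{\mathsf{Cnt}}
\newcommand{\Tape}{\mathsf{Tape}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FPSPACE}{\mathrm{FPSPACE}}
\newcommand{\FEXP}{\mathrm{FEXP}}
\newcommand{\Fp}{F_{\mathrm{poly}}}
\newcommand{\Fl}{F_{\mathrm{log}}}
\newcommand{\sem}[1]{[\![{#1}]\!]}
\newcommand{\tup}[1]{\langle{#1}\rangle}
\newcommand{\inl}{\mathsf{inl}\,}
\newcommand{\inr}{\mathsf{inr}\,}
\newcommand{\stp}{\mathsf{stop}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\junk}{\mathsf{junk}}
\newcommand{\beq}{=_\beta}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\begin{document}

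\title{A Polynomial Time Fragment of\\ Second-Order Lambda Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\allowdisplaybreaks

\begin{abstract}
Polynomial time is characterized inside pure System $F$ by restricting
type instantiation alone: a quantified variable may be replaced only by
a type generated by four fixed schemes. No constants, recursive types,
levels or linearity conditions are used, and both inputs and outputs
are ordinary Church words. The proof goes through a family of
two-level fragments, which is classified completely. According as the
witnesses of existential types cannot grow, or grow by successor, sum
or product, one obtains the regular languages, polynomial time,
polynomial space or exponential time. A subfragment yields logarithmic
space, and on Church numerals the Grzegorczyk class $\mathfrak E_2$.
\end{abstract}

\section{Introduction and Related Work}

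Implicit computational complexity seeks descriptions of complexity
classes that refer neither to machines nor to bounds. In System
$F$~\cite{glt} all data can be built from implication and universal
quantification, and the strength of the system comes from a single
rule, the instantiation of a quantified variable by a type. This rule
is the comprehension principle of the underlying logic. So it is
natural to ask which complexity classes are obtained by weakening it
and changing nothing else.

Many large classes have been obtained in this way. Parameter-free
quantification leads to the provably recursive functions of Peano
Arithmetic~\cite{ac} and of finitely iterated inductive
definitions~\cite{aehlig}. Stratification leads to the Grzegorczyk
class $\mathfrak E_4$~\cite{leivant} and to the classes above
it~\cite{dl}. Aehlig and Johannsen~\cite{aj} reached the elementary
functions $\mathfrak E_3$ with two levels and a primitive product
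type. At the other extreme, instantiation by variables gives only the
extended polynomials~\cite{fv}, and instantiation by quantifier-free
types decides only regular languages, by a theorem of Hillebrand and
Kanellakis~\cite{hk}.

The feasible classes lie in between, and their known characterizations
by typed lambda calculi use further means. Leivant and
Marion~\cite{lm} capture polynomial time, among other ways by
quantification over multiplicative types, but over a base type of words
with constructors, a destructor and a discriminator. Brunel and
Terui~\cite{bt} replace these constants by linear recursive types. The
light logics~\cite{girard,baillot} control duplication by linear
types and modalities. To our knowledge, no restriction of
instantiation in pure System $F$ was known to give polynomial time.

We present such a restriction (Theorem~\ref{main}). The simulation of a
machine needs a fixed type that can store unboundedly much information.
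Church words would do, but once they are allowed as the state of an
iteration they can be doubled in every round. We store information in
existential packages~\cite{mp} instead, using the coalgebraic encoding
of lists~\cite{wraith}. The hidden type of such a package is finite,
and can be enlarged whenever the package is rebuilt. With two levels of
type variables, the rate of this growth determines the complexity class
exactly, and only four cases occur (Theorem~\ref{class}). The levels
are then removed. For this we make every package contain a proof that
its hidden type is equivalent to the negation of a fresh variable. This
obligation can be met only by small types.

That existential types can provide finite types of unbounded size was
pointed out by Nguy\~{\^e}n~\cite[Section~4.4]{nguyen}, who proposes
them as a new format for the \emph{inputs} of an affine calculus; see
also~\cite{np}. Here the inputs remain Church words, and the packages
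are constructed by the program. In the upper bounds we use two familiar
devices: estimates of the form ``maximum plus polynomial''~\cite{bc},
and the tabulation of functions on small domains~\cite{jones}.

\section{Definitions}

All words are binary. By $\FL$, $\FP$, $\FPSPACE$ and $\FEXP$ we denote
the classes of word functions, in one or more arguments and \emph{with
polynomially bounded output length}, that are computable in logarithmic
space, polynomial time, polynomial space and time $2^{n^{O(1)}}$,
respectively. By Ritchie's theorem~\cite{ritchie}, $\mathfrak E_2$
consists of the number-theoretic functions computable in linear space
in binary notation, the output included. Equivalently, these are the
functions that are in $\FL$ in unary notation.

\paragraph{The system.}
We use System $F$ in Church style, but mostly omit the types of bound
variables. Types and terms are
\[
 \sigma,\tau ::= \xi \mid \sigma\to\tau \mid \forall\xi.\tau ,
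 \qquad
 r,s ::= x \mid \lambda x^\sigma.r \mid rs \mid \Lambda\xi.r \mid r\sigma .
\]
The judgment $\Gamma\vdash x:\sigma$ holds if $x:\sigma$ is in the
context $\Gamma$, and the other rules are
\begin{align*}
 &\frac{\Gamma,x:\sigma\vdash r:\tau}
       {\Gamma\vdash\lambda x^\sigma.r:\sigma\to\tau}
 &&\frac{\Gamma\vdash r:\sigma\to\tau\qquad\Gamma\vdash s:\sigma}
       {\Gamma\vdash rs:\tau}\\[1.5ex]
 &\frac{\Gamma\vdash r:\tau}{\Gamma\vdash\Lambda\xi.r:\forall\xi.\tau}
  \quad\text{$\xi$ not free in $\Gamma$}
 &&\frac{\Gamma\vdash r:\forall\xi.\tau}
       {\Gamma\vdash r\sigma:\tau[\xi:=\sigma]}
  \quad\text{$\sigma$ admissible for $\xi$.}
\end{align*}
A \emph{fragment} is specified by saying which types are admissible.
The formation of types is never restricted.

For a list $\vec\sigma=\sigma_1,\dots,\sigma_l$ we write
$\vec\sigma\to\tau$ for $\sigma_1\to\dots\to\sigma_l\to\tau$. A
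\emph{variant} with $k\ge1$ alternatives is a type
\[
 [\exists\vec X_1.\vec\sigma_1\mid\dots\mid\exists\vec X_k.\vec\sigma_k]
 := \forall\alpha.(\forall\vec X_1.\vec\sigma_1\to\alpha)\to\dots\to
     (\forall\vec X_k.\vec\sigma_k\to\alpha)\to\alpha
\]
with $\alpha$ fresh. Empty quantifier prefixes are omitted, and the
empty list of types is written as a dot. Special cases are
$1:=[\,\cdot\,]$, with element $*$, the sum
$\sigma+\tau:=[\sigma\mid\tau]$, with injections $\mathsf{inl}$ and
$\mathsf{inr}$, and the product $\sigma\times\tau:=[\sigma,\tau]$.
Finite nonempty sets are identified with types
$[\,\cdot\mid\dots\mid\cdot\,]$. We also put
\[
 \bot:=\forall\alpha.\alpha,\qquad \neg\sigma:=\sigma\to\bot,\qquad
 M(\sigma):=[\,\cdot\mid\sigma\mid\sigma].
\]
The three injections of $M(\sigma)$ are called $\stp$, $\nxt_0$ and
$\nxt_1$. All of these are abbreviations.

\begin{definition}
Let $\Stack$ be the closed type
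\[
 \forall G.\,[\exists X.\;X\to\neg G,\;\;\neg G\to X,\;\;X\to M(X)].
\]
In the fragment $\Fp$ the admissible types, for every variable, are
\[
 S ::= \xi\;\mid\;\bot\;\mid\;\Stack\;\mid\;S+\neg S\;\mid\;
       [\,\cdot\mid S,S].
\]
\end{definition}

\paragraph{Stratified fragments.}
In the remaining fragments there are type variables $X,Y,Z$ of level
$0$ and $\alpha,\gamma,o$ of level $1$. Renaming preserves levels. In a
variant, $\alpha$ has level $1$ and the $\vec X_i$ have level $0$.

\begin{definition}
The flat types $C$ and the data types $D$ are
\begin{align*}
 C &::= X\;\mid\;[\vec C\mid\dots\mid\vec C],\\
 D &::= \alpha\;\mid\;X\;\mid\;C\to C\;\mid\;
        [\exists\vec X.\vec D\mid\dots\mid\exists\vec X.\vec D].
\end{align*}
Let $\Phi$ be any set of flat types. Its witness types form the least
set that contains $\Phi$, the variables of level $0$ and the closed flat
types, and is closed under substitution of its members for variables.
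In $F[\Phi]$ the witness types are admissible at level $0$ and the data
types at level $1$.

Let $\Cnt:=[\exists X.\,X,\;X\to[\,\cdot\mid X]]$. The fragment $\Fl$
is obtained from $F[\{X+1\}]$ by admitting at level $1$ only the types
$D::=\alpha\mid X\mid\Cnt\mid[\vec D\mid\dots\mid\vec D]$.
\end{definition}

The \emph{size} of a flat type is the polynomial in $\ell$ given by
\[
 |X|:=\ell,\qquad
 \bigl|[\vec C_1\mid\dots\mid\vec C_k]\bigr|:=\sum_i\prod_j|C_{ij}|.
\]
The \emph{grade} of $C$ is $0$ if $|C|$ is constant or $\ell$; it is
$1$ if $|C|=\ell+c$ with $c\ge1$; it is $2$ if $|C|=a\ell+c$ with
$a\ge2$; and it is $3$ if $|C|$ has degree at least $2$. Thus $X$,
$X+1$, $X+X$ and $X\times X$ have the grades $0,1,2,3$. The grade of
$\Phi$ is the largest grade of a member, or $0$ if there is none.

A type of grade at most $1$ has at most one occurrence of a free
variable, so substitution into it composes the sizes. A type has grade
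at most $2$ exactly if none of its lists $\vec C$ has two entries that
are not closed, and substitution preserves this property. Hence the
grade of a witness type never exceeds that of $\Phi$.

\paragraph{Reductions.}
We use $\beta$- and $\eta$-conversion for both kinds of abstraction. In
each fragment the admissible types include the variables of the
appropriate level and are closed under admissible substitution. So
typability in the fragment is preserved by $\beta$-reduction and
$\eta$-expansion. A term is \emph{long normal} if it is a sequence of
abstractions followed by an application $h\vec a$ whose head $h$ is a
variable, whose type is a type variable, and whose term arguments are
long normal. By the normalization theorem for System $F$~\cite{glt},
followed by $\eta$-expansion, every term of a fragment is
$\beta\eta$-equal to a long normal term of that fragment. The
\emph{erasure} of a term is the untyped term obtained by deleting all
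type information.

\paragraph{Statement of the main results.}
The types of words and numerals are
\[
 \W:=\forall\alpha.(\alpha\to\alpha)\to(\alpha\to\alpha)\to\alpha\to\alpha,
 \qquad
 \nat:=\forall\alpha.(\alpha\to\alpha)\to\alpha\to\alpha .
\]
The word $w=a_1\dots a_l$ is coded by
$\underline w:=\Lambda\alpha.\lambda s_0s_1e.\,s_{a_1}(\dots(s_{a_l}e))$.
A word function $f$ is \emph{representable} in a fragment if the
fragment has a closed term $t:\W\to\dots\to\W$ with
$t\,\underline{w_1}\dots\underline{w_m}=_{\beta\eta}\underline{f(\vec w)}$
for all $\vec w$. The same definition is used for $\nat$, and a
language is representable if its characteristic function is. The closed
long normal terms of type $\W$ are the codes of words, so every closed
term of type $\W\to\dots\to\W$ represents some function.

\begin{theorem}\label{main}
A word function is representable in $\Fp$ if and only if it is in $\FP$.
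\end{theorem}

\begin{theorem}\label{class}
Let $\Phi$ be a set of flat types.
\begin{enumerate}
\item If $\Phi$ has grade $0$, the languages representable in $F[\Phi]$
 are the regular languages.
\item If $\Phi$ has grade $1$, $2$ or $3$, the word functions
 representable in $F[\Phi]$ are those in $\FP$, $\FPSPACE$ or $\FEXP$,
 respectively.
\item The word functions representable in $\Fl$ are those in $\FL$, and
 the number-theoretic functions representable in $\Fl$ are those in
 $\mathfrak E_2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{class} is proved in Sections~\ref{sec:prog}
to~\ref{sec:sound}, and Theorem~\ref{main} is derived from it in
Section~\ref{sec:levels}.

\paragraph{Notation.}
We fix input variables $x_1,\dots,x_m:\W$, a type variable $o$, and
variables $s_0,s_1:o\to o$ and $e:o$ for the output. The input words
are $w_1,\dots,w_m$, and $n$ is their total length. Bound variables are
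always chosen fresh.

\section{Programs}\label{sec:prog}

The normal terms of a stratified fragment belong to a small programming
language with a set-theoretic semantics. Apart from the variables just
fixed, it has \emph{data variables} $y$, which have data types, and
\emph{constructors} $c$.

\begin{definition}
Programs are the typable terms generated as follows, where every
displayed $r$ has a data type:
\begin{align*}
 r ::={}& y\;\mid\;e\;\mid\;s_a\,r\;\mid\;\lambda y.r\;\mid\;r\,r'\\
 \mid{}\;& \Lambda\alpha.\lambda c_1\dots c_k.\,r &&\text{(box)}\\
 \mid{}\;& c_i\,\vec C\,\vec r &&\text{(construction)}\\
 \mid{}\;& r\,D\,(\Lambda\vec X_1.\lambda\vec y_1.r_1)\dots
        (\Lambda\vec X_k.\lambda\vec y_k.r_k) &&\text{(case)}\\
 \mid{}\;& x_j\,D\,(\lambda y.r_0)\,(\lambda y.r_1)\,r_2 &&\text{(loop)}.
\end{align*}
A box has a variant type. Its body has type $\alpha$, as do the
constructions formed with its constructors $c_i$. We call $\alpha$ a
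box variable. In a case, $r$ has a variant type and the $r_i$ have type
$D$. A main program is a program of type $o$ whose free variables are
among $\vec x,o,s_0,s_1,e$.
\end{definition}

\begin{lemma}\label{normal}
If $t:\W\to\dots\to\W$ is a closed term of a stratified fragment, then
the long normal form of $t\,\vec x\,o\,s_0\,s_1\,e$ is a main program.
\end{lemma}

\begin{proof}
We show by induction that every long normal term of a data type, in a
context of the kind described, is a program. A term of type $C\to C'$
is an abstraction and a term of variant type is a box. In both cases
the induction hypothesis applies to the body.

Otherwise the type is a variable and the term is $h\vec a$. According
to the kind of $h$, it has an initial part of the form $y$, $e$,
$s_ar$, a construction or a loop. This part has a data type. Suppose
that a proper initial part is a program. Its type is not a variable. If
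it is $C\to C'$, the next argument extends the part to an application.
If it is a variant with $k$ alternatives, the next $k+1$ arguments
extend the part to a case. In each step the required arguments are
present, because the type of $h\vec a$ is a variable. They begin with
the required abstractions, because they are long normal, and their
bodies are programs by the induction hypothesis.
\end{proof}

\paragraph{Values.}
A \emph{tree} is, inductively, a triple $\tup{i,\cdot,\vec v}$
consisting of a number, the empty list and a list of trees. A
\emph{carrier} is a finite nonempty set of trees. An \emph{environment}
$\eta$ assigns carriers to variables of level $0$, sets to variables of
level $1$, and values of the appropriate types to data variables. The
set $\sem D\eta$ of values is $\eta\xi$ for a variable $\xi$, and the
full function space for $C\to C'$. For a variant with alternatives
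$\exists\vec X_i.\vec D_i$ it consists of the triples
\[
 \tup{i,\vec A,\vec v}\qquad\text{with carriers $\vec A$ and }
 v_j\in\sem{D_{ij}}\eta[\vec X_i:=\vec A].
\]
We say that such a triple \emph{records} the $\vec A$ and the carriers
recorded by the $\vec v$. For flat $C$, the set $\sem C\eta$ is a
carrier.

Let $\eta o:=\{0,1\}^*$. Given the input words, the value
$\sem r\eta\in\sem D\eta$ of a program $r:D$ is defined as follows.
Data variables, abstraction and application have their usual meaning.
The value of $e$ is the empty word, and $s_a$ prefixes the letter $a$.
The value of a box of type $D$ is the value of its body in
$\eta[\alpha:=\sem D\eta]$, and
\[
 \sem{c_i\,\vec C\,\vec r\,}\eta:=\tup{i,\sem{\vec C}\eta,\sem{\vec r\,}\eta}.
\]
A case with $\sem r\eta=\tup{i,\vec A,\vec v}$ has the value
$\sem{r_i}\eta[\vec X_i:=\vec A,\vec y_i:=\vec v]$. A loop with
$w_j=a_1\dots a_l$ has the value
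\[
 g_{a_1}(\dots g_{a_l}(\sem{r_2}\eta)),\qquad\text{where }
 g_a(v):=\sem{r_a}\eta[y:=v].
\]

\begin{lemma}[Adequacy]\label{adequacy}
For a main program $r$, the term
$\lambda\vec x.\Lambda o.\lambda s_0s_1e.\,r$ represents the function
$\vec w\mapsto\sem r$.
\end{lemma}

\begin{proof}
We relate untyped terms to values. An \emph{interpretation} assigns to
each type variable $\xi$ a relation $\Vdash_\xi$ between untyped terms
and elements of $\eta\xi$ that is closed under $\beta$-equality. It is
extended to data types by induction. Let $t\Vdash_{C\to C'}g$ if
$u\Vdash_Cv$ implies $tu\Vdash_{C'}g(v)$. For a variant $D$ with
alternatives $\exists\vec X_i.\vec D_i$, say that terms $\vec u$
\emph{fit} $\tup{i,\vec A,\vec v}$ if $u_j\Vdash_{D_{ij}}v_j$ for all
$j$, under some interpretation of the $\vec X_i$ over the carriers
$\vec A$. Let $t\Vdash_D\tup{i,\vec A,\vec v}$ if for all terms
$b_1,\dots,b_k$ there are $\vec u$ that fit this value and satisfy
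$t\,\vec b\beq b_i\,\vec u$. These relations are closed under
$\beta$-equality and commute with the substitution of flat types.

Let $\theta$ be a substitution of untyped terms for term variables, and
write $\theta r$ for its application to the erasure of $r$. Assume the
following.
\begin{enumerate}
\item[(a)] $\theta x_j$ is the erasure of $\underline{w_j}$, and
 $\theta$ fixes $s_0,s_1,e$. Moreover $t\Vdash_o a_1\dots a_l$ if and
 only if $t\beq s_{a_1}(\dots(s_{a_l}e))$.
\item[(b)] $\theta y\Vdash_D\eta y$ for each data variable $y:D$.
\item[(c)] For each box variable $\alpha$ with constructors $\vec c$,
 we have $t\Vdash_\alpha\tup{i,\vec A,\vec v}$ if and only if
 $t\beq(\theta c_i)\vec u$ for some $\vec u$ that fit this value.
\end{enumerate}
We claim that $\theta r\Vdash_D\sem r\eta$ for every program $r:D$, and
use induction on $r$. The five forms in the first line of the grammar
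are immediate.

For a box, let $\vec b$ be given. Extend $\theta$ by $\vec c:=\vec b$
and define $\Vdash_\alpha$ by (c). The induction hypothesis for the
body then provides the required $\vec u$. For a construction
$c_i\vec C\vec r$, the terms $\theta\vec r$ fit its value when the
$\vec X_i$ are interpreted by the relations of the types $\vec C$, so
(c) applies.

For a case, apply the induction hypothesis to $r$, and take for
$\vec b$ the branches under $\theta$. The whole term is $\beta$-equal
to $b_i\vec u$ with fitting $\vec u$, hence to
$\theta[\vec y_i:=\vec u]\,r_i$. The induction hypothesis for $r_i$
gives the claim, as the $\vec X_i$ are fresh. A loop is $\beta$-equal
to the composition of its step functions along $w_j$, applied to its
initial value, and the claim follows by a side induction on $w_j$.

Now substitute the $\underline{w_j}$ into a main program $r$. The normal
form has type $o$, so it is $s_{a_1}(\dots(s_{a_l}e))$ for some word
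$a_1\dots a_l$. By the claim and confluence of the untyped calculus,
this word is $\sem r$.
\end{proof}

\section{Completeness}\label{sec:compl}

By Lemma~\ref{adequacy} it suffices to write main programs with the
right values. The boxes $\Lambda\alpha.\lambda\vec c.\,c_i\vec C\vec r$
form tuples, injections and packages, and cases take them apart. We use
the customary informal language for this: a package is \emph{packed}
with a witness and components, and is \emph{opened} as $(X;\vec y)$.

Let $r:D$ be a program with a free variable $y:D$. By looping over each
input in turn and adding two more rounds, the map $y\mapsto r$ can be
repeated $n+2$ times. By nesting, it can be repeated
\[
 N:=(n+2)^d
\]
times for any fixed $d$. The inputs are instantiated only by $D$ in
this construction. We always take $d$ as large as needed.

The next lemma frees us from the particular shape of the types in
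$\Phi$.

\begin{lemma}\label{retract}
Let $\Sigma$ be a finite nonempty set. According as $\Phi$ has grade
$1$, $2$ or $3$, let $B$ be $X+1$, $X\times\Sigma$ or $X\times X$.
There are a witness type $C$ in the variable $X$ and programs
$j:B\to C$ and $j':C\to B$, with a free variable $z:X$, such that
$\sem{j'}\eta\circ\sem j\eta$ is the identity for every $\eta$.
\end{lemma}

\begin{proof}
Take a member of $\Phi$ of maximal grade, and rename all its variables
to $X$. By the distributive law, a flat type in $X$ of size
$\sum_ia_i\ell^i$ is isomorphic, through programs, to a sum with $a_i$
summands $X^i$ for each $i$. In grade $1$ there are summands $X$ and
$1$. In grade $2$, substituting the type into itself sufficiently often
gives at least $|\Sigma|$ summands $X$. In grade $3$ there is a summand
$X^i$ with $i\ge2$. Let $j$ embed $B$ into these summands, in grade $3$
by padding with copies of $z$. Let $j'$ undo this, and send all other
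summands to an element of $B$ made from $z$.
\end{proof}

So, whenever an element of $X$ is at hand, we may speak of packing with
the witness $B$. This means packing with $C$, after applying $j$ to the
components of type $B$ and conjugating the operations by $j$ and $j'$.
The properties of packages specified below are preserved by this, since
$j$ is a homomorphism from the old operations to the new ones.

\paragraph{Stacks and counters.}
Let $\Stk:=[\exists X.\,X,\;X\to M(X)]$. A package with components
$z_0,f$ \emph{holds} the word $a_1\dots a_l$ if there are
$z_1,\dots,z_l$ with
\begin{equation}\label{holds}
 f\,z_{i-1}=\nxt_{a_i}z_i\quad(1\le i\le l),\qquad f\,z_l=\stp .
\end{equation}
The empty stack has witness $1$ and components $*$ and
$\lambda y.\stp$. To push a letter $a$, open the stack as $(X;z,f)$ and
pack with witness $X+1$ and components $\inr{*}$ and $f'$, where
\[
 f'(\inr{*}):=\nxt_a(\inl z),\qquad
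 f'(\inl y):=\begin{cases}
  \stp&\text{if }fy=\stp,\\
  \nxt_b(\inl y')&\text{if }fy=\nxt_by'.
 \end{cases}
\]
A case on $fz$ tests for emptiness and reads the top letter. If
$fz=\nxt_az'$, the popped stack is packed with witness $X$ and
components $z',f$. The same programs with a single letter give zero,
successor, zero test and predecessor on $\Cnt$, and these belong to
$\Fl$.

\paragraph{Tapes.}
Fix a tape alphabet $\Sigma$ with a blank, and let
\[
 \Tape:=[\exists X.\;X,\;\;X\times\Sigma\to X\times\Sigma,\;\;
                         X\times\Sigma\to X\times\Sigma].
\]
A package with carrier $A$ and components $z,L,R$ is a \emph{tape of
length} $l\ge1$ if there is a map $\iota\colon\Sigma^l\to A$ that sends
the blank word to $z$ and satisfies
\[
 R\tup{\iota(bu),a}=\tup{\iota(ua),b},\qquad
 L\tup{\iota(ub),a}=\tup{\iota(au),b}
\]
for $a,b\in\Sigma$ and $u\in\Sigma^{l-1}$. Thus $L$ and $R$ move the
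head on a circular tape of $l+1$ cells, the scanned cell being kept in
the second component.

There is a tape of length $1$ with witness $\Sigma$, in which both
operations exchange the components of a pair. Tapes of lengths $l$ and
$l'$ on $X$ and $Y$ give a tape of length $l+l'$ on $X\times Y$, with
\[
 R\tup{\tup{x,y},a}:=\tup{\tup{x',y'},c},\quad\text{where }
 \tup{y',b}=R_Y\tup{y,a}\text{ and }\tup{x',c}=R_X\tup{x,b}.
\]
For $L$, the letter passes first through $L_X$ and then through $L_Y$.
By Lemma~\ref{retract}, a program can therefore lengthen a tape by one
cell in grade $2$, and double its length in grade $3$.

\begin{proposition}\label{complete}
All regular languages are representable in every $F[\Phi]$. All
functions in $\FP$, $\FPSPACE$ or $\FEXP$ are representable in
$F[\Phi]$ if $\Phi$ has grade $1$, $2$ or $3$, respectively. All
functions in $\FL$ are representable in $\Fl$.
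\end{proposition}

\begin{proof}
For a regular language, one loop runs a finite automaton for the
reversed language, and a case gives the answer. In the other parts we
let the machine produce its result last letter first, which is possible
in each of the classes. The letters are collected by applying $s_0$ or
$s_1$ to a component of type $o$, initially $e$. Halting configurations
are left unchanged by a step.

\emph{Grade $1$.} A configuration of a polynomial time Turing machine
is a tuple consisting of a state and finitely many stacks, with tape
symbols coded by blocks of bits. One loop for each input pushes it onto
a stack. A step of the machine is a program, and we repeat it $N$
times. Another $N$ rounds pop and collect the result.

\emph{Grades $2$ and $3$.} Take a one-tape machine with state set $Q$
that halts within $2^N$ steps, and in grade $2$ uses at most $N$ cells.
With $N$ repetitions we build a tape of length $N+1$ in grade $2$, and
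of length $2^N$ in grade $3$. Open it as $(Z;z,L,R)$; everything that
follows takes place in the scope of this opening. Configurations have
the flat type $K:=Q\times(Z\times\Sigma)$, and a step of the machine is
a program of the data type $K\to K$. Repeating the map
\[
 g\mapsto\lambda y.\,g(g\,y)
\]
$N$ times gives its $2^N$-th iterate. Loops at type $K$ write the
inputs on the tape, the iterate is applied, and $N$ rounds at type
$K\times o$ collect the result.

\emph{The fragment $\Fl$.} A configuration of a logarithmic space
machine consists of a state and finitely many numbers below $N$. These
are the distances of the input heads from the right ends, and the two
halves of the work tape, read as numerals with the blank as digit zero.
We store them in counters. Multiplication, and division with remainder,
by a constant are obtained from the counter operations by $N$-fold
repetition. A scanned input letter is found by a loop over that input,
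which decrements a copy of the distance and records the letter at which
it first finds zero. So a step, including the collection of an output
letter, is a program of $\Fl$, and we repeat it $N$ times.
\end{proof}

\section{Soundness}\label{sec:sound}

By Lemmas~\ref{normal} and~\ref{adequacy} we have to compute the value
of a fixed long normal main program. All constants and polynomials in
this section may depend on that program. The \emph{standard evaluation}
follows the definition of $\sem r\eta$, and evaluates the body of an
abstraction at every argument in its domain.

The sets assigned to variables of level $1$ are never needed during
evaluation. If box variables are successively replaced by the types of
their boxes, the types in the program become data types whose only free
variable of level $1$ is $o$. So every value consists of a bounded
number of tags, carriers, trees, functions between carriers, and words.

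\begin{lemma}[Growth]\label{growth}
Let $\mu$ map carriers to natural numbers. Suppose that for each
witness type $C$ there is a constant $c$ such that, for all $\eta$,
\[
 \mu(\sem C\eta)\le c+\max\{\mu(\eta X): X\text{ free in }C\},
\]
where $\max\emptyset=0$. Then there is a polynomial $p$ such that
$\mu(A)\le p(n)$ for all carriers $A$ recorded during the standard
evaluation, and all words that occur have length at most $p(n)$.
\end{lemma}

\begin{proof}
For a value $v$, let $\mu(v)$ be the maximum of the $\mu(A)$ for the
carriers that it records and of the lengths of the words in it. Let
$\mu(\eta)$ be the maximum over the variables of level $0$ and the data
variables. By induction on $r$ we find a polynomial $p_r$ such that all
values and environments met in the evaluation of $\sem r\eta$ have
measure at most $\mu(\eta)+p_r(n)$.

A loop has at most $n$ rounds, so $p_{r_2}+n(p_{r_0}+p_{r_1})$ will do.
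In every other case take the sum of the polynomials of the immediate
subprograms, plus a constant for $s_a$ and for constructions. For
abstraction and application, note that trees and functions between
carriers have measure $0$.
\end{proof}

We use three instances of the lemma.
\begin{itemize}
\item With $\mu=0$ it shows that the output has polynomial length, for
 every $\Phi$.
\item In grade at most $2$, let $\mu(A)$ be the largest number of nodes
 of a tree in $A$. The hypothesis holds since a tree in $\sem C\eta$
 has a bounded number of nodes besides at most one subtree from some
 $\eta X$. Hence all trees that occur have polynomial size.
\item In grade at most $1$, let $\mu(A)$ be the cardinality of $A$.
 Hence all variables of level $0$, and so all flat types in the program,
 denote sets of polynomial cardinality.
\end{itemize}

\begin{proposition}\label{soundP}
If $\Phi$ has grade at most $1$, every function representable in
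$F[\Phi]$ is in $\FP$.
\end{proposition}

\begin{proof}
Carry out the standard evaluation, with carriers stored as lists and
functions as tables. By the three bounds, all values have polynomial
size. Each clause evaluates its immediate subprograms polynomially many
times and takes polynomial time otherwise. The depth of this recursion
is the height of the program, which is constant.
\end{proof}

\begin{proposition}\label{soundE}
Every function representable in $F[\Phi]$ is in $\FEXP$. If $\Phi$ has
grade at most $2$, it is in $\FPSPACE$.
\end{proposition}

\begin{proof}
We now evaluate an abstraction to a \emph{closure}, consisting of the
abstraction and the current environment. Its body is evaluated when it
is applied. Carriers are then never inspected and need not be stored. A
\emph{call} is the evaluation of the main program or an application of
a closure. Not counting the calls that it makes, a call performs at
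most $q(n)$ steps for a fixed polynomial $q$, because its loops have at
most $n$ rounds and bounded nesting.

Say that a closure has \emph{depth} at most $h$ if applying it to any
argument in its domain terminates with calls nested at most $h$ deep.
We claim that every program $r$ has a polynomial $p_r$ with the
following property. If the closures that are components of the values
in the environment have depth at most $h$, then the evaluation of $r$
nests calls at most $h+p_r(n)$ deep, and the closures that are
components of the result have depth at most $h+p_r(n)$.

This is the same induction as in Lemma~\ref{growth}. For $\lambda y.r$
take $p_r+1$: the argument is a tree, so the body is evaluated in an
environment with no new closures. For a loop take
$p_{r_2}+n(p_{r_0}+p_{r_1})$, and otherwise the sum over the immediate
subprograms. The induction also shows that the result is $\sem r\eta$,
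if closures are read as the functions that they compute.

So the tree of all calls has polynomial depth, and branching at most
$q(n)$. With data shared through pointers, every step allocates a
bounded number of cells, which are never modified. This gives the time
bound $2^{n^{O(1)}}$.

In grade at most $2$, a nested call returns a tree. This tree also
occurs in the standard evaluation, so it has polynomial size. On return
we copy it and release all other cells allocated by the call; no older
cell points to them. Each active call then holds polynomially many
cells, and polynomially many calls are active at any time.
\end{proof}

\begin{proposition}\label{soundR}
If $\Phi$ has grade $0$, every language representable in $F[\Phi]$ is
regular.
\end{proposition}

\begin{proof}
A witness type is now closed, or has the same cardinality as its only
variable. So the cardinalities of the recorded carriers are bounded by a
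constant. Fix one carrier of each cardinality. At each construction,
replace the new carriers by the fixed ones, and transport the
components along bijections. By induction on programs, evaluation
commutes with such bijections, so the output does not change. Since
words are never inspected, we may also truncate every word to its first
letter, if it has one.

Each subprogram $r$ now has finitely many possible environments and
values. The input $w$ determines a map $\sem r_w$ between these finite
sets. By induction on $r$, the set of $w$ that give any particular map
is regular. Indeed, unless $r$ is a loop, its map is determined by
those of its immediate subprograms. For a loop, on the regular set
where these maps are fixed, the value in each environment is computed
by a finite automaton reading $w$ from right to left.
\end{proof}

\begin{proposition}\label{soundL}
Every word function representable in $\Fl$ is in $\FL$.
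\end{proposition}

\begin{proof}
No arrow type is admissible in $\Fl$. So, in the long normal program,
subprograms of arrow type occur in just two ways: a variable bound by
opening a counter is applied, or an abstraction is the last component
of a construction of a counter.

The \emph{count} of an element $z$ under a function $f$ of type
$X\to[\,\cdot\mid X]$ is the number of times that the iteration of $f$
from $z$ yields the second alternative before it yields the first. It
may be $\infty$. We modify the evaluation so that a counter with
components $z,f$ is represented by this count alone.
\begin{itemize}
\item Opening a count $l$ binds $X$ to $\{0,\dots,l\}$, or to
 $\{\infty\}$ if $l=\infty$. It binds $z$ to $l$ and $f$ to the
 predecessor function, which stops at $0$ and fixes $\infty$.
\item At a construction $c\,C\,r_1\,(\lambda y.r_2)$, the count is found
 by repeatedly evaluating $r_2$, starting from the value of $r_1$. If
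 the number of rounds exceeds the cardinality of $C$, an element has
 been repeated and the count is $\infty$.
\end{itemize}

To see that the output is unchanged, relate standard values to modified
ones. A counter is related to its count. An element of an opened carrier
is related to its count, if that lies in the modified carrier. Words are
related by equality, and other variants componentwise. An opened $f$
and the predecessor function send related arguments to related results.
By induction on programs, related environments give related values. The
only step that is not immediate is the construction of a counter. There
the two iterations start from related elements and, by the induction
hypothesis for $r_2$, remain related, so they have the same count.

A new finite count is less than the cardinality of its witness type,
which exceeds that of some carrier in the environment by at most a
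constant, or is itself constant. So the induction of Lemma~\ref{growth}
bounds all finite counts by a polynomial. To find the $i$-th output
letter from the right, represent every word by its length and its
$i$-th letter from the right, if any; $e$, $s_0$ and $s_1$ respect this
representation. Every value now takes $O(\log n)$ bits. No closures are
stored, so the recursion depth is constant. We run this evaluation once
for each output position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
The claims about words and languages are Propositions~\ref{complete}
and \ref{soundP} to~\ref{soundL}. The terms
$\lambda x.\Lambda\alpha.\lambda s_0s_1e.\,x\,\alpha\,s_1\,e$ and
$\lambda x.\Lambda\alpha.\lambda se.\,x\,\alpha\,s\,s\,e$ of $\Fl$
convert numerals into unary words and back. Hence a number-theoretic
function is representable in $\Fl$ exactly if it is in $\FL$ in unary
notation, that is, if it is in $\mathfrak E_2$.
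\end{proof}

\section{Removing the Levels}\label{sec:levels}

In $\Fp$ a witness may be any admissible type, including $\Stack$
itself and types of whole configurations. What prevents the use of such
witnesses is the first component $X\to\neg G$ of a stack, which we call
its \emph{guard}. We first check that the guard leaves room for the
programs of Section~\ref{sec:compl}.

\begin{proposition}\label{completeP}
Every function in $\FP$ is representable in $\Fp$.
\end{proposition}

\begin{proof}
For $p:\Stack$ define
\begin{align*}
 \mathsf{empty}&:=\Lambda G\gamma.\lambda c.\;c\,(\bot+\neg G)\;g_0\;
     (\lambda h.\inr h)\;(\lambda y.\stp),\\
 \mathsf{push}_a\,p&:=\Lambda G\gamma.\lambda c.\;p\,G\,\gamma\,
   \bigl(\Lambda X.\lambda gzf.\;c\,(X+\neg G)\;g'\;(\lambda h.\inr h)\;f'\bigr),\\
 \mathsf{pop}\,p&:=\Lambda G\gamma.\lambda c.\;p\,G\,\gamma\,
   \bigl(\Lambda X.\lambda gzf.\;c\,X\,g\,z'\,f\bigr),
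\end{align*}
where $h:\neg G$ and $k:G$, and
\begin{align*}
 g_0&:=\lambda yk.\;y\,\bot\,(\lambda x.x)\,(\lambda h.hk),\\
 g'&:=\lambda yk.\;y\,\bot\,(\lambda x.gxk)\,(\lambda h.hk),\\
 z'&:=\lambda h.\;f\,(zh)\,X\,(zh)\,(\lambda x.x)\,(\lambda x.x),\\
 f'&:=\lambda y.\Lambda\alpha.\lambda dd_0d_1.\;y\,\alpha\,
   \bigl(\lambda x.\,fx\,\alpha\,d\,(\lambda x'.d_0(\inl x'))\,
                                (\lambda x'.d_1(\inl x'))\bigr)\\
   &\hspace{11em}\bigl(\lambda h.\,d_a(\inl(zh))\bigr).
\end{align*}
Let $I:=\lambda x^\bot.x$, of type $\neg\bot$. For terms $r,r_0,r_1$ of
an admissible type $S$, the test on the top of the stack is
\[
 p\,\bot\,S\,\bigl(\Lambda X.\lambda gzf.\;
     f\,(zI)\,S\;r\;(\lambda x.r_0)\,(\lambda x.r_1)\bigr).
\]
All these instantiations are admissible. Say that $p$ holds a word if
its erasure is $\beta$-equal to $\lambda c.\,c\,g\,z\,f$ with closed
$g,z,f$, and the equations~\eqref{holds} are satisfied up to
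$\beta$-equality by $z_0=zI$ and closed untyped terms $z_1,\dots,z_l$.
Then $f'(\inr I)\beq\nxt_a(\inl z_0)$, and $f'$ acts on the $\inl z_i$
as $f$ acts on the $z_i$. Also $z'I\beq z_1$ if $l\ge1$. So the four
terms implement the stack operations.

The type $[\,\cdot\mid S,S']$ serves as a product if its first
alternative is not used. The type $U:=[\,\cdot\mid\bot,\bot]$ has a
closed term, so $[\,\cdot\mid U,U]$ has two closed terms that a case
distinguishes. Tuples of these code the states of a machine. The
simulation for grade $1$ in Proposition~\ref{complete} can now be
written with admissible types. Unused branches are filled with $e$,
with $\mathsf{empty}$ or with a first alternative.
\end{proof}

For the converse, let $t:\W\to\dots\to\W$ be a closed term of $\Fp$,
and let $r_*$ be the long normal form of $t\,\vec x\,o\,s_0\,s_1\,e$. We
translate $r_*$ into a main program of $F[\{X+1\}]$.

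\paragraph{The shape of normal terms.}
Let $S,S'$ range over admissible types. Call the types $S$, $\neg S$,
$M(S)$, $\neg S'\to S$ and $S\to M(S)$ \emph{plain}. We decompose $r_*$
as in Lemma~\ref{normal}, with plain types in place of data types. We
do not look inside guards, nor inside the following \emph{opaque} terms:
those of type $\bot$ or $\neg S$, and applications $h\vec a$ with an
initial part of type $\bot$. In particular, an application whose type is
a variable is opaque if its head has type $\neg S$ or is a guard
variable. The argument of Lemma~\ref{normal} shows that the rest of
$r_*$ is built by the forms of programs, with variants that have no
existential quantifiers, and by three forms for $\Stack$:
\begin{align*}
 &\Lambda G.\Lambda\gamma.\lambda c.\,r &&\text{(stack box),}\\
 &c\;S\;g\;r_1\;r_2 &&\text{(stack construction, with guard $g$),}\\
 &r\;S\;S'\,(\Lambda X.\lambda gzf.\,r') &&\text{(opening).}
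\end{align*}
Terms of the two plain types $\neg S'\to S$ and $S\to M(S)$ occur only
as the abstractions $r_1,r_2$ and as the variables $z,f$ displayed here.

The type variables in scope are $o$, the box variables (including those
of the kind $\gamma$), the variables $G$ of stack boxes, and the
variables $X$ of openings. Write an admissible type as
\[
 (\dots(S_0+\neg S_1)+\dots)+\neg S_l ,
\]
where $l\ge0$ and $S_0$ is not a sum. The type is \emph{thin} if $S_0$
is $\bot$, a variable $G$ or a variable $X$. Otherwise $S_0$ is $o$, a
box variable, $\Stack$, or of the form $[\,\cdot\mid S,S']$.

\paragraph{The translation.}
Give $o$ and the box variables level $1$, and the variables $X$ level
$0$. On plain types let
\[
 G^\circ=\bot^\circ=(\neg S)^\circ:=1,\qquad
 \Stack^\circ:=[\,\cdot\mid\exists X.\;1\to X,\;X\to M(X)].
\]
The other variables are unchanged, and the translation commutes with
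the remaining variants and arrows. The value given by the first
alternative of $\Stack^\circ$ is called $\junk$. If $S$ is thin, then
$S^\circ$ is a witness type of $F[\{X+1\}]$.

Every type $S^\circ$ has a \emph{default} program in the translated
context. For $o$ it is $e$. For the variable $X$ of an opening it is
$z\,{*}$. A variant, or the type of a box, has an alternative whose
list is empty or consists of $1$, and this provides defaults for
variants and box variables.

Opaque terms of type $\bot$ or $\neg S$ are translated to $*$, and the
other opaque terms to defaults. Further,
\begin{align*}
 (\Lambda G.\Lambda\gamma.\lambda c.\,r)^\circ
   &:=\Lambda\gamma.\lambda c_0c.\;r^\circ,\\
 (c\,S\,g\,r_1\,r_2)^\circ&:=\begin{cases}
    c\;S^\circ\,r_1^\circ\,r_2^\circ&\text{if $S$ is thin,}\\
    c_0&\text{otherwise,}\end{cases}\\
 \bigl(r\,S\,S'\,(\Lambda X.\lambda gzf.\,r')\bigr)^\circ
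   &:=r^\circ\,{S'}^\circ\;\mathit{default}\;
      (\Lambda X.\lambda zf.\,{r'}^\circ),
\end{align*}
and the translation commutes with all other forms. Only thin witnesses
are retained, so all retained abstractions and applications are between
flat types. Hence $r_*^\circ$ is a main program of $F[\{X+1\}]$. It
remains to see that no information has been lost.

\begin{lemma}\label{guard}
The term $t$ represents the function $\vec w\mapsto\sem{r_*^\circ}$.
\end{lemma}

\begin{proof}
We refine the proof of Lemma~\ref{adequacy}. An interpretation now
gives each type variable a truth value as well as a relation, and the
relation must be empty if the variable is false. The variables $G$
always have the empty relation. Truth values extend to all types of
System $F$, with $\to$ read as classical implication and $\forall$ as
ranging over the two truth values. Induction on typing derivations
gives:
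\begin{equation}\label{truth}
 \text{if $\Gamma\vdash r:\sigma$ and all types in $\Gamma$ are true,
 then $\sigma$ is true.}
\end{equation}
A variant is true exactly if all entries of one alternative are true,
for suitable truth values of its quantified variables. So $\Stack$,
$M(S)$ and $[\,\cdot\mid S,S']$ are always true. The type $\W$ is also
true, and $\bot$ is false.

For plain $\sigma$ we define $\Vdash_\sigma$ between untyped terms and
values of $\sigma^\circ$. The relation $\Vdash_\bot$ is empty, and
$u\Vdash_{\neg S}*$ holds, for any $u$, exactly if $S$ is false. Given
a truth value for $G$, the terms $u_0,u_1,u_2$ \emph{fit} a value $v$
of $\Stack^\circ$ if $v$ is a package with components $z,f$, and thus
not $\junk$, and
\[
 u_1\Vdash_{\neg G\to X}z,\qquad u_2\Vdash_{X\to M(X)}f
\]
hold under some interpretation of $X$ \emph{with the truth value of}
$\neg G$. Let $u\Vdash_\Stack v$ if, for each of the two truth values
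of $G$ and every term $b$, there are $\vec u$ that fit $v$ and satisfy
$u\,b\beq b\,\vec u$. The remaining variants and arrows are treated as
before. By induction, a false type $S$ or $\neg S$ has the empty
relation.

We assume (a), (b) and (c) from Lemma~\ref{adequacy}, where (b) says
nothing about guard variables, and (c) concerns the ordinary boxes. We
add two assumptions.
\begin{enumerate}
\item[(d)] For a stack box with variables $G,\gamma,c$, we have
 $u\Vdash_\gamma v$ if and only if either $u\beq(\theta c)\vec u$ for
 some $\vec u$ that fit $v$, or $G$ is false and $v=\junk$.
\item[(e)] The variable $o$, all box variables, and all types in the
 context are true.
\end{enumerate}
The claim is that $\theta r\Vdash_\sigma\sem{r^\circ}\eta$ for each
term $r:\sigma$ of the decomposition other than a guard. Note that the
value $\sem{r^\circ}\eta$ depends neither on $\theta$ nor on the
interpretation.

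The old forms are treated as before, and it only has to be checked that
(e) is maintained. New box variables are declared true, which makes the
types of their constructors true. A new data variable has a type $S$ or
$\neg S$ and is bound to a related pair, so its type is true.

\emph{Opaque terms.} By (e) and~\eqref{truth}, there is no term of type
$\bot$ in the current context. So only an opaque term of type $\neg S$
can occur. Its type is true, and it is therefore related to $*$.

\emph{Stack constructions.} In $c\,S\,g\,r_1\,r_2$, the types
$S\to\neg G$ of $g$ and $\neg G\to S$ of $r_1$ are true
by~\eqref{truth}. So $S$ has the truth value of $\neg G$. If $S$ is
thin, interpret $X$ by the truth value and the relation of $S$. By the
induction hypothesis, $\theta g,\theta r_1,\theta r_2$ fit the value,
and (d) applies. If $S$ is not thin, its first summand $S_0$ is true,
and so is $S$. Hence $G$ is false. The value is $\junk$, and (d)
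applies again.

\emph{Stack boxes.} Let $v$ be the value of the translated body, and
let $b$ be given. Put $\theta c:=b$ and make $\gamma$ true, with the
relation prescribed by (d). First make $G$ true. The induction
hypothesis gives $\vec u$ that fit $v$, with $\theta r\beq b\,\vec u$.
In particular $v\ne\junk$. Now make $G$ false. The value $v$ is the
same, so the second possibility in (d) is excluded, and the induction
hypothesis again gives the required $\vec u$.

\emph{Openings.} For $r\,S\,S'\,(\Lambda X.\lambda gzf.\,r')$, the
induction hypothesis gives $\theta r\Vdash_\Stack v$, where
$v=\sem{r^\circ}\eta$. Use this with the truth value of $S$ for $G$,
and with the branch under $\theta$ for $b$. We obtain terms $\vec u$
that fit $v$. So $v$ is not $\junk$, and the translated case selects its
second branch. The interpretation obtained for $X$ has the truth value
of $\neg S$, so the types of $g$, $z$ and $f$ are true. The induction
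hypothesis for $r'$, with $\vec u$ substituted for $g,z,f$, proves the
claim.

Applied to $r_*$, the claim yields the lemma as in the last paragraph
of the proof of Lemma~\ref{adequacy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
One direction is Proposition~\ref{completeP}. By Lemmas~\ref{guard}
and~\ref{adequacy}, every function representable in $\Fp$ is
representable in $F[\{X+1\}]$, and so it is in $\FP$ by
Proposition~\ref{soundP}.
\end{proof}

The upper bounds concern the function represented by a fixed term of
type $\W\to\dots\to\W$, and they are obtained by evaluating programs.
They do not bound the cost of normalization at other types. For
example, with $d:=\lambda gy.\,g(gy)$ the term
$\lambda x.\Lambda X.\;x\,(X\to X)\,d\,d$ has the type
$\W\to\forall X.(X\to X)\to X\to X$ already in $F[\emptyset]$, and it
sends a word of length $n$ to a normal form of size at least $2^n$.
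This long numeral cannot be used to iterate $s_0$ or $s_1$, because $o$
is not admissible for a variable of level $0$.

\begin{thebibliography}{99}

\bibitem{aehlig}
K.~Aehlig.
\newblock Parameter-free polymorphic types.
\newblock {\em Annals of Pure and Applied Logic}, 156(1):3--12, 2008.

\bibitem{aj}
K.~Aehlig and J.~Johannsen.
\newblock An elementary fragment of second-order lambda calculus.
\newblock {\em ACM Transactions on Computational Logic}, 6(2):468--480,
2005. arXiv:cs/0210022.

\bibitem{ac}
T.~Altenkirch and T.~Coquand.
\newblock A finitary subsystem of the polymorphic lambda-calculus.
\newblock In {\em Typed Lambda Calculi and Applications}, LNCS 2044,
pages 22--28. Springer, 2001.

\bibitem{baillot}
P.~Baillot and K.~Terui.
\newblock Light types for polynomial time computation in lambda calculus.
\newblock {\em Information and Computation}, 207(1):41--62, 2009.

\bibitem{bc}
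S.~Bellantoni and S.~Cook.
\newblock A new recursion-theoretic characterization of the polytime
functions.
\newblock {\em Computational Complexity}, 2:97--110, 1992.

\bibitem{bt}
A.~Brunel and K.~Terui.
\newblock Church $\Rightarrow$ Scott $=$ Ptime: an application of
resource sensitive realizability.
\newblock In {\em DICE 2010}. arXiv:1005.0524.

\bibitem{dl}
N.~Danner and D.~Leivant.
\newblock Stratified polymorphism and primitive recursion.
\newblock {\em Mathematical Structures in Computer Science},
9(4):507--522, 1999.

\bibitem{fv}
G.~Ferreira and V.~T. Vasconcelos.
\newblock The computational content of atomic polymorphism.
\newblock {\em Logic Journal of the IGPL}, 27(5):625--638, 2019.

\bibitem{girard}
J.-Y. Girard.
\newblock Light linear logic.
\newblock {\em Information and Computation}, 143(2):175--204, 1998.

\bibitem{glt}
J.-Y. Girard, Y.~Lafont, and P.~Taylor.
\newblock {\em Proofs and Types}.
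\newblock Cambridge University Press, 1989.

\bibitem{hk}
G.~Hillebrand and P.~Kanellakis.
\newblock On the expressive power of simply typed and let-polymorphic
lambda calculi.
\newblock In {\em Logic in Computer Science}, pages 253--263. IEEE, 1996.

\bibitem{jones}
N.~D. Jones.
\newblock The expressive power of higher-order types or, life without
CONS.
\newblock {\em Journal of Functional Programming}, 11(1):55--94, 2001.

\bibitem{leivant}
D.~Leivant.
\newblock Finitely stratified polymorphism.
\newblock {\em Information and Computation}, 93:93--113, 1991.

\bibitem{lm}
D.~Leivant and J.-Y. Marion.
\newblock Lambda calculus characterizations of poly-time.
\newblock {\em Fundamenta Informaticae}, 19:167--184, 1993.

\bibitem{mp}
J.~C. Mitchell and G.~D. Plotkin.
\newblock Abstract types have existential type.
\newblock {\em ACM Transactions on Programming Languages and Systems},
10(3):470--502, 1988.

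\bibitem{nguyen}
L.~T.~D. Nguy\~{\^e}n.
\newblock On the elementary affine lambda-calculus with and without
fixed points.
\newblock arXiv:1908.04921, 2019.

\bibitem{np}
L.~T.~D. Nguy\~{\^e}n and C.~Pradic.
\newblock From normal functors to logarithmic space queries.
\newblock In {\em ICALP 2019}, LIPIcs 132, 2019.

\bibitem{ritchie}
R.~W. Ritchie.
\newblock Classes of predictably computable functions.
\newblock {\em Transactions of the American Mathematical Society},
106:139--173, 1963.

\bibitem{wraith}
G.~C. Wraith.
\newblock A note on categorical datatypes.
\newblock In {\em Category Theory and Computer Science}, LNCS 389,
pages 118--127. Springer, 1989.

\end{thebibliography}
\end{document}
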